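\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ree}{Re}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator*{\essinf}{ess\,inf}

\title[The Thin Obstacle Problem under a Dini Condition]{The Variable Coefficient Thin Obstacle Problem: Optimal Regularity under Dini Mean Oscillation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the thin obstacle problem with coefficients and inhomogeneities which are only of Dini mean oscillation. Solutions are $C^1$ up to the thin space, with an explicit modulus of continuity for the gradient. For the homogeneous Signorini problem they grow at most with the power $3/2$ of the distance to the free boundary, without any loss. Examples show that the Dini condition and the modulus are sharp. The main tool is a monotonicity formula which holds at every point of the thin space and is stable under perturbations in $L^1$.

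For the homogeneous Signorini problem we also prove that the regular free boundary is $C^1$ for Dini continuous coefficients and $C^{1,\alpha}$ for $C^{0,\alpha}$ coefficients, and that $W^{1,p}$ coefficients, $p>n+1$, give $W^{2,q}$ solutions in the optimal range $q\le p$, $q<4$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article is devoted to the optimal regularity of solutions of the \emph{thin obstacle} (or \emph{Signorini}) \emph{problem} with rough coefficients. For $n\ge1$ we write $x=(x',y)\in\R^n\times\R$, $B_r^\pm:=B_r\cap\{\pm y>0\}$ and $B_r':=B_r\cap\{y=0\}$. We treat two versions of the problem together: the \emph{boundary problem}, for which $U_r:=B_r^+$, and the \emph{interior problem}, for which $U_r:=B_r$. Let $A=(a^{ij})$ be a symmetric matrix field on $U_1$ with $\lambda\le A\le\lambda^{-1}$, and let $F$ be a bounded vector field. A \emph{solution} is a function $w\in H^1(U_1)$ with $w\ge0$ on $B_1'$ such that
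\begin{equation}\label{eq:VI}
\int_{U_1}(A\nabla w-F)\cdot\nabla\varphi\,dx\ge0
\end{equation}
for all $\varphi\in H^1(U_1)$ which vanish near $\p B_1$ and satisfy $w+\varphi\ge0$ on $B_1'$. A non-zero obstacle $\psi$ is included by subtracting it, which gives $F=-A\nabla\psi$. The \emph{free boundary} is $\Gamma_w:=\p_{B_1'}\{x\in B_1':w(x)>0\}$.

For the boundary problem with $F=0$ and $A\in W^{1,p}$, $p>n+1$, Koch, R\"uland and Shi \cite[Proposition 1.1]{KRS16} showed that $\nabla w$ has the modulus of continuity $s^{1-(n+1)/p}$ if $p<2(n+1)$, and $s^{1/2}\ln^2s$ otherwise. Later work removed the logarithm and reached H\"older coefficients. Our aim is to go down to the threshold of the linear $C^1$ theory, and to find the exact modulus.

\subsection{Main results}
For a function $f$ on $U_1$ we set
\[
\omega_f(t):=\sup_{x\in\overline{U_1}}\fint_{U_1\cap B_t(x)}\Big|f-\fint_{U_1\cap B_t(x)}f\Big|,\qquad D_f(r):=\int_0^r\frac{\omega_f(t)}t\,dt .
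\]
The function $f$ is of \emph{Dini mean oscillation} if $D_f(1)<\infty$. This is strictly weaker than Dini continuity \cite{DK17}. For $\beta\in(0,1)$, $s\le1$ and a function $\omega\geq 0$ let
\[
\sigma^\beta[\omega](s):=\int_0^s\frac{\omega(t)}t\,dt+s^\beta\int_s^1\frac{\omega(t)}{t^{1+\beta}}\,dt,\qquad \sigma_f^\beta:=\sigma^\beta[\omega_f].
\]

\begin{thm}[Optimal regularity]\label{thm:main}
Let $A$ and $F$ be of Dini mean oscillation and let $w$ solve \eqref{eq:VI}. Set
\[
N:=\|w\|_{L^2(U_1)}+\|F\|_{L^\infty(U_1)}+D_F(1),
\]
and let $M:=\|F\|_{L^\infty(U_1)}$ for the boundary problem and $M:=N$ for the interior problem. Then $w$ is $C^1$ on the closure of each half-ball $B_{1/2}^\pm\subset U_1$. If $\beta\in[\frac12,1)$, if $x,\tilde x$ lie in the same half-ball and if $s:=|x-\tilde x|$, then
\begin{equation}\label{eq:main}
|\nabla w(x)-\nabla w(\tilde x)|\le C\Big(Ns^{1/2}+N\sigma_A^\beta(s)+\sigma_F^{1/2}(s)+M\sigma_A^{1/2}(s)\Big).
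\end{equation}
For the boundary problem with $F=0$ we moreover have, in $B_{1/2}^+$,
\begin{equation}\label{eq:growth}
|w|\le CN\dist(\cdot,\Gamma_w)^{3/2},\qquad|\nabla w|\le CN\dist(\cdot,\Gamma_w)^{1/2}.
\end{equation}
The constant $C$ depends only on $n,\lambda,\beta$ and the function $D_A$.
\end{thm}

In the setting of \cite{KRS16} the last two terms in \eqref{eq:main} vanish. What remains is the modulus of the linear theory plus the modulus $s^{1/2}$ of the model solutions
\[
h_e(x):=\Ree(x'\cdot e+i|y|)^{3/2},\qquad e\in S^{n-1}.
\]

\begin{rmk}[Special cases]
\begin{itemize}
\item[(a)] By Poincar\'e's inequality $\omega_A(t)\le Ct\,|\nabla A|^{**}(ct^{n+1})$, where $f^{**}$ is the average of the decreasing rearrangement. Hence Theorem \ref{thm:main} applies if $\nabla A$ lies in the Lorentz space $L^{n+1,1}$. This extends the range $p>n+1$ to its endpoint.
\item[(b)] For both problems $w\in C^{1,1/2}$ as soon as $\int_0^1(\omega_A+\omega_F)\,t^{-3/2}dt<\infty$. For the boundary problem with $F=0$ it suffices that $A\in C^{0,1/2}$.
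\end{itemize}
\end{rmk}

The second result shows that Theorem \ref{thm:main} is sharp. We call a function $\omega$-\emph{continuous} if its modulus of continuity is at most $C(n)\omega$.

\begin{thm}[Sharpness]\label{thm:sharp}
Let $\omega:[0,\infty)\to[0,\frac12]$ be continuous and concave with $\omega(0)=0$ and $\omega\not\equiv0$. Consider the boundary problem.
\begin{itemize}
\item[(i)] If $\int_0^1\frac{\omega}{t}dt=\infty$, there is an $\omega$-continuous $A$ with a solution for $F=0$ which is not Lipschitz near $0$. There is another such $A$ with a solution for which $0\in\Gamma_w$ and $r^{-3/2}\sup_{B_r^+}|w|\to\infty$ as $r\to0$.
\item[(ii)] If $\int_0^1\frac{\omega}{t}dt<\infty$, there is an $\omega$-continuous $A$ with a solution for $F=0$ such that $\osc_{B_s^+}\nabla w\ge\int_0^s\frac\omega t\,dt$ for all $s<1$.
\item[(iii)] If $\int_0^1\frac{\omega}{t}dt<\infty$, each of the two terms of $\sigma^{1/2}[\omega](s)$ is a lower bound for $\osc_{B_s^+}\nabla w$, $s<1$, for some solution with $A=I$ and an $\omega$-continuous $F$.
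\end{itemize}
\end{thm}

Thus, for $\omega$-continuous $A$ and $F$, the optimal modulus of $\nabla w$ is $\sigma^{1/2}[\omega]$ up to constants. For $F=0$ it is $s^{1/2}+\int_0^s\frac\omega t\,dt$, provided that $t^{-\alpha}\omega(t)$ is nonincreasing for some $\alpha<1$. The examples in (i) can be chosen with $\nabla A\in L^{n+1,q}$ for all $q>1$. In particular, both $C^1$ regularity and \eqref{eq:growth} fail for $W^{1,n+1}$ coefficients.

The last two results concern the boundary problem with $F=0$.

\begin{thm}[The regular free boundary]\label{thm:fb}
Let $|A(x)-A(\tilde x)|\le\omega(|x-\tilde x|)$ with $\omega$ nondecreasing and $\int_0^1\frac\omega t\,dt<\infty$, and let $\beta\in(0,1)$. Suppose that $x_0\in\Gamma_w$ satisfies
\[
\liminf_{r\to0}\frac{\ln\sup_{B_r^+(x_0)}|w|}{\ln r}<2 .
\]
Then near $x_0$ the set $\Gamma_w$ is an $(n-1)$-dimensional $C^1$ manifold, and its normal has the modulus of continuity $C(s^\beta+\sigma^\beta[\omega](s))$. In particular, it is $C^{1,\alpha}$ if $A\in C^{0,\alpha}$, $\alpha\in(0,1)$.
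\end{thm}

\begin{thm}[Second derivatives]\label{thm:W2q}
Let $A\in W^{1,p}(B_1^+)$ with $p\in(n+1,\infty]$. Then
\[
\|\nabla^2w\|_{L^q(B_{1/2}^+)}\le C\|w\|_{L^2(B_1^+)}\quad\text{whenever }1\le q\le p\text{ and }q<4 .
\]
If $p>4$, the same bound holds for $\|\nabla^2w\|_{L^{4,\infty}(B_{1/2}^+)}$. Here $C$ depends only on $n,\lambda,p,q$ and $\|\nabla A\|_{L^p}$.
\end{thm}

The exponent $\alpha$ in Theorem \ref{thm:fb} is optimal, as one sees by composing $h_e$ with a $C^{1,\alpha}$ diffeomorphism. The exponent $4$ in Theorem \ref{thm:W2q} is optimal because $\nabla^2h_e\notin L^4$. We do not know whether Theorem \ref{thm:fb} holds under Dini mean oscillation alone.

\subsection{Context and literature}
The $C^{1,\alpha}$ regularity of solutions goes back to Caffarelli \cite{Ca79} and, for Sobolev coefficients, to Uraltseva \cite{U87}. For the Laplacian the optimal exponent $1/2$ was found by Athanasopoulos and Caffarelli \cite{AC04}, see also \cite{ACS08}. This was extended to $C^{1,\gamma}$ coefficients by Guillen \cite{G09}, to Lipschitz coefficients by Garofalo and Smit Vega Garcia \cite{GS14}, and to $W^{1,p}$ coefficients by Koch, R\"uland and Shi \cite{KRS16,KRS17}.

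Two works are closest to ours. R\"uland and Shi \cite{RS17} proved $C^{1,\min\{\alpha,1/2\}}$ regularity for $A,F\in C^{0,\alpha}$, $\alpha\ne1/2$, and showed that a logarithmic loss can occur at $\alpha=1/2$. Jeon, Petrosyan and Smit Vega Garcia \cite{JPS} obtained the growth rate $3/2$ for H\"older coefficients and zero obstacle, even for almost minimizers. Both papers prove that the regular free boundary is $C^{1,\gamma}$ for some $\gamma>0$, and both need H\"older continuity. Finer free boundary results for Sobolev and smoother coefficients are in \cite{KRS17b}. For constant and Lipschitz coefficients, bounds like those of Theorem \ref{thm:W2q} can be deduced from the Minkowski content estimates in \cite{FS18,AFS}, with constants that depend on the solution.

For linear equations, $C^1$ regularity under Dini mean oscillation is due to Dong and Kim \cite{DK17}, with boundary versions in \cite{DEK18,DLK20}. Lee and Ok \cite{LO} treat obstacles which are not thin under conditions of this kind.

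\subsection{Difficulties and strategy}
To reach the exact rate $3/2$, the errors made by freezing the coefficients must be summable over all dyadic scales. Under our hypothesis the coefficients have to be frozen at a different matrix on each scale, and the error is summable only when it is measured in $L^1$. We therefore need a monotone quantity which responds linearly to $L^1$ perturbations and also controls the size of the solution. We argue in two steps.
\begin{itemize}
\item \emph{A monotonicity formula.} Adding a small multiple of the boundary $L^2$ norm to the Weiss energy \cite{W99} of homogeneity $3/2$ preserves its monotonicity, at every center on the thin space, and the errors are of $L^1$ type. This rests on an epiperimetric inequality for negative energies. That inequality is due to Carducci \cite{Car}, who builds on \cite{CSV}. We give a short proof which provides the Lipschitz competitor that we need.
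\item \emph{Coercivity.} At a free boundary point the added term controls the solution, up to errors which can be absorbed. This follows by compactness.
\end{itemize}
For Theorem \ref{thm:fb} we linearize around $h_e$, in the spirit of Andersson \cite{An16} and of \cite{RS17}. Theorem \ref{thm:W2q} then follows by a stopping time argument.

\subsection{Organization of the paper}
Section \ref{sec:pre} contains the linear estimates, a Lipschitz bound and a compactness lemma. The monotonicity formula is proved in Section \ref{sec:mono}. In Section \ref{sec:reg} we deduce Theorem \ref{thm:main} and give the examples for Theorem \ref{thm:sharp}. Theorems \ref{thm:fb} and \ref{thm:W2q} are proved in Section \ref{sec:fb}.

\section{Preliminaries}\label{sec:pre}

\subsection{Notation and elementary facts}
We write $U_r(x):=B_r(x)\cap\{y>0\}$ for the boundary problem and $U_r(x):=B_r(x)$ for the interior problem. Further, $S:=\p B_1\cap U_2$ and $u_r(x):=r^{-3/2}u(rx)$. For functions on $U_R$ we use the symbols $\omega_f,D_f,\sigma_f^\beta$ in the same way, with the integrals ending at $R$. The following facts will be used throughout.
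\begin{itemize}
\item[(F1)] $\omega_f(t)\le C\omega_f(s)$ for $t\le s\le2t$. Hence $\sum_{k\ge0}\omega_f(2^{-k}r)\le CD_f(2r)$, and by telescoping $|f(x)-f(\tilde x)|\le CD_f(2|x-\tilde x|)$. Also $\omega_{fg}\le C(\|f\|_\infty\omega_g+\|g\|_\infty\omega_f)$.
\item[(F2)] $\sigma_f^\beta(s)=\int_0^1\min\{1,(s/t)^\beta\}\,\omega_f(t)\frac{dt}t$. Hence $\sigma_f^\beta$ is nondecreasing, $s^{-\beta}\sigma_f^\beta(s)$ is nonincreasing, and $D_f(s)\le\sigma_f^\beta(s)\le\sigma_f^{1/2}(s)\le D_f(1)$ for $\beta\ge\frac12$.
\item[(F3)] For a positive definite matrix $A_0$ let $T[A_0]$ be the upper triangular matrix $T$ with positive diagonal and $TT^t=A_0$. It depends smoothly on $A_0$ and preserves both half-spaces. If $w$ is a solution and $x_0\in B_1'$, then $\rho^{-1}w(x_0+\rho T\,\cdot)$ is a solution with the data $T^{-1}A(x_0+\rho T\,\cdot)T^{-t}$ and $T^{-1}F(x_0+\rho T\,\cdot)$. Their mean oscillations at radius $t$ are at most $C\omega_A(C\rho t)$ and $C\omega_F(C\rho t)$.
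\item[(F4)] Let $\bar w\ge0$ on $B_r'(x_0)$ and $\bar w\ge w$ on $\p B_r(x_0)$. If $\int(A\nabla\bar w-F)\cdot\nabla\varphi\ge0$ for all $\varphi\ge0$ vanishing on $\p B_r(x_0)$, then $w\le\bar w$ in $U_r(x_0)$. This follows by testing with $(w-\bar w)^+$.
\end{itemize}

\subsection{Auxiliary results}
We begin with the linear theory. Let $V_\rho\subset U_1$ be either a ball $B_\rho(x)$, or its intersection with a half-space $\{\pm y>0\}$ whose closure contains $x$.

\begin{lem}[\cite{DK17,DEK18,DLK20}]\label{lem:lin}
Let $\beta\in(0,1)$ and let $u\in H^1(V_\rho)$ solve $\dv(A\nabla u-F)=0$. On the flat part of $\p V_\rho$ assume either $u=0$ or $(A\nabla u-F)\cdot e_{n+1}=0$. Set $K:=\rho^{-1}(\fint_{V_\rho}u^2)^{1/2}+\|F\|_{L^\infty(V_\rho)}+D_F(\rho)$. Then $u\in C^1(\overline{V_{\rho/2}})$ and $|\nabla u|\le CK$ in $V_{\rho/2}$. For $x,\tilde x\in V_{\rho/2}$ and $s=|x-\tilde x|$,
\[
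|\nabla u(x)-\nabla u(\tilde x)|\le CK\big((s/\rho)^\beta+\sigma_A^\beta(s)\big)+C\sigma_F^\beta(s).
\]
The constant depends on $n,\lambda,\beta$ and on a radius $r_A$ such that $D_A(r_A)$ is below a threshold depending only on $n,\lambda,\beta$.
\end{lem}

This is the scaled form of the estimates proved for \cite[Theorem 1.5]{DK17} (interior), \cite[Proposition 2.7]{DEK18} (Dirichlet) and \cite[Proposition 3.2]{DLK20} (conormal), combined with Caccioppoli's inequality. The moduli there are series which are bounded by the above expressions. The radius $r_A$ enters where $\|\nabla u\|_\infty$ is absorbed.

Next we recall some facts about solutions $v$ in $U_1$ with $A=I$ and $F=0$, see \cite{AC04,ACS08} and \cite[Chapter 9]{PSU}. For the boundary problem we extend $v$ evenly in $y$. Let $v^e,v^o$ be the even and odd parts of $v$.
\begin{itemize}
\item[(C1)] $|v|$ is subharmonic and $v^o$ is harmonic. The function $v^e$ solves the boundary problem and lies in $C^{1,1/2}_{loc}(B_1^+\cup B_1')$. Derivatives of $v^e$ on $B_1'$ are taken from above.
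\item[(C2)] If $v^e\not\equiv0$ and $v^e(0)=|\nabla v^e(0)|=0$, the frequency $r\int_{B_r}|\nabla v^e|^2/\int_{\p B_r}(v^e)^2$ is nondecreasing. Its limit at $r=0$ is either $\frac32$ or at least $2$. In the first case positive multiples of $v^e(r\,\cdot)$ converge in $L^2(B_1)$ to some $h_e$ along a sequence $r\to0$. In the second case $\sup_{B_r}|v^e|\le Cr^2\|v^e\|_{L^2(B_1)}$ for $r\le\frac12$.
\end{itemize}

The following proof uses the comparison argument of Caffarelli and Kinderlehrer \cite{CK80}.

\begin{lem}[Lipschitz bound]\label{lem:lip}
In the setting of Theorem \ref{thm:main}, $\|w\|_{W^{1,\infty}(U_R)}\le C_RN$ for every $R<1$. The constant depends only on $n,\lambda,R$ and $r_A$.
\end{lem}

\begin{proof}
Let $N=1$. By covering it suffices to bound $\nabla w$ in $U_{1/64}$. Testing with $-\chi^2w$ for a cut-off $\chi$ gives $\|w\|_{H^1(U_{3/4})}\le C$. In each half-ball $B_{3/4}^\pm\subset U_1$ let $\ell$ solve $\dv(A\nabla\ell-F)=0$ with boundary values $\min\{w,0\}$. Then $\ell\le w$, and $\ell=0$ on $B'_{3/4}$. Lemma \ref{lem:lin} yields $w\ge\ell\ge-C|y|$ in $U_{3/8}$.

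Let $x_0\in B_{1/4}'$ and $r\le\frac18$. Let $g$ solve the problem without constraint in $U_r(x_0)$, with $g=w$ on $\p B_r(x_0)$. Since $w$ is a supersolution of this problem, $g\le w$. We apply the maximum principle and Harnack's inequality \cite[Theorems 8.16--8.18]{GT} to $g$, after an even reflection for the boundary problem. The first gives $g+C_1r\ge0$, so that $w\le g+C_1r$ by (F4). The second, applied to $g+C_1r$, then gives
\begin{equation}\label{eq:harnack}
\sup_{U_{r/2}(x_0)}|w|\le C\Big(\essinf_{U_{r/2}(x_0)}w^++r\Big).
\end{equation}
Let $Z$ be the relatively closed set of all $x_0\in B'_{1/4}$ for which this infimum vanishes for all $r$. In $B_{1/4}\setminus Z$ the constraint is inactive. For $x\in U_{1/64}$ put $d:=\min\{\dist(x,Z),\frac1{64}\}$. If $d<\frac1{64}$, then $|w|\le Cd$ in $U_d(x)$ by \eqref{eq:harnack}. In either case Lemma \ref{lem:lin} in $U_d(x)$ gives $|\nabla w(x)|\le C$.
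\end{proof}

\begin{lem}[Compactness]\label{lem:comp}
Let $u_j$ be solutions in $U_1$ with data $A_j,G_j$. Assume that they are bounded in $L^2(U_1)$ and that
\[
\|A_j-I\|_\infty+\|G_j\|_\infty+D_{A_j}(1)+D_{G_j}(1)\to0 .
\]
Then a subsequence converges, uniformly and weakly in $H^1$ on each $U_R$ with $R<1$, to a solution $v$ with $A=I$, $F=0$. Let $z_j\in B_1'$ converge to $z\in B_1'$.
\begin{itemize}
\item[(i)] If $u_j(z_j)>0$ for all $j$, then $\p_yv^e(z)=0$.
\item[(ii)] If $z_j\in\Gamma_{u_j}$ for all $j$, then $v^e(z)=|\nabla v^e(z)|=0$.
\end{itemize}
\end{lem}

\begin{proof}
The convergence follows from Lemma \ref{lem:lip}. Let $\varphi$ be admissible for $v$ and let $0\le\chi\le1$ be a cut-off with $\chi\varphi=\varphi$. Then $\varphi+\chi(v-u_j)$ is admissible for $u_j$. By weak lower semicontinuity $\limsup\int\chi\nabla u_j\cdot\nabla(v-u_j)\le0$. Hence $\int\nabla v\cdot\nabla\varphi\ge0$.

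For (i) we translate $z$ to $0$ and suppose that $\p_yv^e(0)=-\tau<0$. Let $b:=\p_yv^o(0)$. By (C1), for small $\rho$ we have $v=0$ on $B_\rho'$ and $v\le by-\frac\tau2|y|$ in $U_\rho$. With $\mu:=\tau/(4(n+1)\rho)$ set
\[
P(x):=by-\tfrac\tau4|y|+\mu(|x'|^2-ny^2),\qquad P_j:=P(\cdot-z_j).
\]
Then $P$ is harmonic for $y\neq0$, and $P-v\ge\frac\tau4|y|+\mu(\rho^2-(n+1)y^2)\ge\mu\rho^2$ on $\p B_\rho$. In each relevant half-ball let $Z_j\in H_0^1(B_{2\rho}^\pm)$ solve
\[
\dv(A_j\nabla Z_j-\tilde G_j)=0,\qquad\tilde G_j:=G_j-(A_j-I)\nabla P_j .
\]
On these half-balls $\|\tilde G_j\|_\infty+D_{\tilde G_j}(2\rho)\to0$. The energy estimate and Lemma \ref{lem:lin} imply that $Z_j\to0$ in $C^1(\overline{B_\rho^\pm})$.

The function $\bar w_j:=P_j+Z_j$ solves $\dv(A_j\nabla\bar w_j-G_j)=0$ for $y\ne0$ and is nonnegative on $B_\rho'$. Its outer conormal flux on $B_\rho'$ converges uniformly to $\tau/4$ for the boundary problem. For the interior problem the sum of the two outer fluxes converges uniformly to $\tau/2$. For large $j$ we also have $\bar w_j\ge u_j$ on $\p B_\rho$. So (F4) gives $u_j(z_j)\le\bar w_j(z_j)=0$, a contradiction.

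In case (ii) we have $v(z)=0$, so the tangential gradient of $v^e$ vanishes at $z$. For the normal derivative apply (i) to nearby points at which $u_j>0$.
\end{proof}

\section{A Monotonicity Formula}\label{sec:mono}

\subsection{The formula and its stability}
Let
\[
W(u):=\int_{U_1}|\nabla u|^2-\frac32\int_Su^2
\]
be the Weiss energy. The central estimate of this article is the following.

\begin{prop}\label{prop:mono}
There is $\delta=\delta(n)>0$ such that
\[
\Psi(u):=W(u)+\delta\int_Su^2
\]
has the following property. If $u\in W^{1,\infty}(U_1)$ is a solution with $A=I$ and a bounded inhomogeneity $G$, then
\begin{equation}\label{eq:mono}
\Psi(u_{1/2})\le\Psi(u)+C(n)\|u\|_{W^{1,\infty}(U_1)}\|G\|_{L^1(U_1)} .
\end{equation}
If $G=0$, then $r\mapsto\Psi(u_r)$ is nondecreasing.
\end{prop}

\begin{rmk}
The origin need not be a free boundary point, and $G$ need not be continuous. The energy $W$ vanishes on $h_e$ and so cannot bound the size of $u$. The added term can.
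\end{rmk}

We use the following version of the inequality of \cite{Car}, which is proved in Section \ref{sec:epi}.

\begin{lem}\label{lem:epi}
There is $\kappa=\kappa(n)>0$ such that the following holds. Let $z\in W^{1,\infty}(U_1)$ be $\frac32$-homogeneous with $z\ge0$ on $B_1'$. Then there is $\zeta$ with $\zeta=z$ on $S\cup B_1'$, with $\|\zeta\|_{W^{1,\infty}}\le C(n)\|z\|_{W^{1,\infty}}$ and with $W(\zeta)\le(1+\kappa)W(z)$.
\end{lem}

\begin{proof}[Proof of Proposition \ref{prop:mono}]
Let $2\delta:=(n+2)\kappa/(1+\kappa)$.

\emph{Step 1: Differentiation.} The function $r\mapsto\Psi(u_r)$ is locally absolutely continuous. For a.e.\ $r<1$ let $c:=u_r|_S$ and $g:=\p_\nu u_r-\frac32c$, and let $z$ be the $\frac32$-homogeneous extension of $c$. Then
\[
r\frac d{dr}\int_Su_r^2=2\int_Scg,\qquad r\frac d{dr}\int_{U_1}|\nabla u_r|^2=\int_S|\nabla u_r|^2-(n+2)\int_{U_1}|\nabla u_r|^2 .
\]
Moreover, $\int_S|\nabla u_r|^2=(n+2)\int_{U_1}|\nabla z|^2+3\int_Scg+\int_Sg^2$. Therefore
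\begin{equation}\label{eq:der}
r\frac d{dr}\Psi(u_r)=(n+2)\big(W(z)-W(u_r)\big)+\int_Sg^2+2\delta\int_Scg .
\end{equation}

\emph{Step 2: Two test functions.} The function $u_r$ is a solution with the inhomogeneity $G^r:=r^{-1/2}G(r\,\cdot)$. Set
\[
\mathcal E(r):=\|u_r\|_{W^{1,\infty}(U_1)}\big(\|G^r\|_{L^1(U_1)}+\|G^r\|_{L^1(S)}\big).
\]
With $\zeta$ from Lemma \ref{lem:epi}, the function $\zeta-u_r$, extended by zero, is admissible. Hence
\[
W(\zeta)-W(u_r)\ge2\int_{U_1}\nabla u_r\cdot\nabla(\zeta-u_r)\ge2\int_{U_1}G^r\cdot\nabla(\zeta-u_r)\ge-C\mathcal E(r).
\]
Since $W(\zeta)\le(1+\kappa)W(z)$, this gives
\begin{equation}\label{eq:t1}
(n+2)\big(W(z)-W(u_r)\big)\ge-2\delta W(u_r)-C\mathcal E(r).
\end{equation}
Next, $\pm\chi u_r$ is admissible for every cut-off $0\le\chi\le1$. Letting radial cut-offs approach the characteristic function of $B_1$, we obtain for a.e.\ $r$ that $\int_{U_1}(\nabla u_r-G^r)\cdot\nabla u_r=\int_Sc\,(\nabla u_r-G^r)\cdot\nu$. Thus
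\begin{equation}\label{eq:t2}
\int_Scg\ge W(u_r)-C\mathcal E(r).
\end{equation}

\emph{Step 3: Conclusion.} When \eqref{eq:t1} and \eqref{eq:t2} are inserted into \eqref{eq:der}, the terms $W(u_r)$ cancel. So $r\frac d{dr}\Psi(u_r)\ge-C\mathcal E(r)$. Integration over $(\frac12,1)$ gives \eqref{eq:mono}.
\end{proof}

\subsection{Proof of Lemma \ref{lem:epi}}\label{sec:epi}
The trace on $B_1'$ will not be changed, so we may treat each half-ball separately. Let thus $U_1=B_1^+$. Put $c:=z|_S$ and
\[
Q(\phi,\psi):=\int_S\Big(\nabla_S\phi\cdot\nabla_S\psi-\tfrac32(n+\tfrac12)\phi\psi\Big).
\]
Then $(n+2)W(z)=Q(c,c)$. The coordinate $y$ is a Dirichlet eigenfunction of the hemisphere with eigenvalue $n$. Hence $q:=-Q(y,y)>0$.

\emph{Step 1: We show that}
\begin{equation}\label{eq:Q}
q\,Q(c,c)\ge-Q(c,y)^2 .
\end{equation}
Let $X\subset H^1(S)$ consist of the functions which are $L^2$-orthogonal to $x_1,\dots,x_n$. Note that $y\in X$. The Neumann eigenvalues of the hemisphere are $0$ (constants), $n$ (for $x_1,\dots,x_n$), and numbers which are at least $2(n+1)>\frac32(n+\frac12)$. So $Q\ge0$ on the functions in $X$ with mean zero, and $Q$ is not negative definite on any two-dimensional subspace of $X$. Since $Q(y,y)<0$, it follows that $Q\ge0$ on the $Q$-orthogonal complement of $y$ in $X$. This is \eqref{eq:Q} for functions in $X$.

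By symmetry $\int_Sh_e\,x'=c_ne$, and $c_n>0$ because $\int_0^\pi\cos\frac{3\vartheta}2\cos\vartheta\,d\vartheta=\frac65$. So we can choose $a\ge0$ and $e$ with $\phi:=c-ah_e\in X$. Integration by parts gives $Q(h_e,\psi)=\int_{\p S}(-\p_yh_e)\psi$. On $\p S$ we have $-\p_yh_e\ge0$, $h_e\p_yh_e=0$ and $c\ge0$. Hence $Q(h_e,h_e)=Q(h_e,y)=0$ and $Q(h_e,c)\ge0$. It follows that
\[
Q(c,c)=Q(\phi,\phi)+2aQ(h_e,c)\ge Q(\phi,\phi),\qquad Q(c,y)=Q(\phi,y).
\]
This proves \eqref{eq:Q}.

\emph{Step 2: The competitor.} Let $\psi:=(1-|x|)y$, which vanishes on $S\cup B_1'$. In polar coordinates, an integration by parts in the radius gives
\[
\int_{B_1^+}\nabla z\cdot\nabla\psi=m\,Q(c,y),\qquad m:=\int_0^1r^{n+\frac12}(1-r)\,dr .
\]
Set $\zeta:=z-m\,Q(c,y)\,\|\nabla\psi\|_{2}^{-2}\,\psi$. It satisfies the Lipschitz bound, and by \eqref{eq:Q}
\[
W(\zeta)=W(z)-\frac{m^2Q(c,y)^2}{\|\nabla\psi\|_2^2}\le\Big(1+\frac{(n+2)m^2q}{\|\nabla\psi\|_2^2}\Big)W(z).\qquad\qed
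\]

\section[Growth, Regularity, Sharpness]{Consequences of the Monotonicity Formula: Optimal Growth and Optimal Regularity}\label{sec:reg}

\subsection{Growth at the free boundary}
We first show that $\Psi$ is almost coercive at free boundary points.

\begin{lem}[Coercivity]\label{lem:coer}
There is $C_0=C_0(n)$ such that for each $\eta>0$ there is $\ep_\eta>0$ with the following property. Let $u$ be a solution in $U_2$ with data $A,G$, with $0\in\Gamma_u$ and $\|\nabla u\|_{L^\infty(U_2)}\le1$. Suppose that
\[
\|A-I\|_\infty+D_A(2)\le\ep_\eta,\qquad\|G\|_\infty+D_G(2)\le\ep_\eta .
\]
For the interior problem assume also that $\int_{B_1}\p_yu=0$. Then
\[
\|\nabla u\|_{L^\infty(U_{1/4})}^2\le C_0\Psi(u)+\eta .
\]
\end{lem}

\begin{proof}
Otherwise there are counterexamples $u_j$ for a fixed $\eta$ whose data tend to $(I,0)$. By Lemma \ref{lem:comp} a subsequence converges to a solution $v$ with $v^e(0)=|\nabla v^e(0)|=0$. So $W(v^e)\ge0$ by (C2). For the interior problem the mean value property gives $\p_yv^o(0)=\fint_{B_1}\p_yv=0$. Hence the odd harmonic function $v^o$ vanishes to second order, and $W(v^o)\ge0$. In both cases $W(v)=W(v^e)+W(v^o)\ge0$, so $\Psi(v)\ge\delta\int_Sv^2$. By Lemma \ref{lem:lip}, the subharmonicity of $|v|$ and the weak lower semicontinuity of $\Psi$,
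\[
\limsup_j\|\nabla u_j\|^2_{L^\infty(U_{1/4})}\le C\sup_{U_{1/2}}v^2\le C\int_Sv^2\le\frac C\delta\liminf_j\Psi(u_j).
\]
This is a contradiction if $C_0=C/\delta$.
\end{proof}

In the setting of Theorem \ref{thm:main} we put
\[
\Sigma(r):=Nr^{1/2}+\sigma_F^{1/2}(r)+M\sigma_A^{1/2}(r).
\]
By (F2), $\Sigma$ is nondecreasing, $r^{-1/2}\Sigma(r)$ is nonincreasing, and $\Sigma\le CN$.

\begin{prop}[Optimal growth]\label{prop:growth}
Let $x_0\in\Gamma_w\cap B_{3/4}$ and $0<r\le\frac18$. There is $b\in\R$ with $|b|\le CM$ and
\[
\|\nabla w-be_{n+1}\|_{L^\infty(U_r(x_0))}\le C\,\Sigma(r).
\]
For the boundary problem one can take $b=F^{n+1}(x_0)/a^{n+1,n+1}(x_0)$.
\end{prop}

\begin{proof}
\emph{Step 1: Normalization.} Small numbers $\eta$ and $\ep\le\ep_\eta$ will be fixed in Step 3. We apply (F3) with $T=T[A(x_0)]$ and a small $\rho$. This changes $\Sigma$ only by a constant factor, and radii $r\ge c\rho$ are covered by Lemma \ref{lem:lip}. So we may assume that $x_0=0$, that $w$ is a solution in $U_4$ with $\|\nabla w\|_\infty\le CN$, and that
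\[
A(0)=I,\qquad\|A-I\|_\infty+D_A(4)\le c(n)\ep .
\]
Let $\mathcal B:=\{F^{n+1}(0)\}$ for the boundary problem and $\mathcal B:=[-\|\nabla w\|_\infty,\|\nabla w\|_\infty]$ for the interior problem. For $b\in\mathcal B$ the function $w-by$ is a solution with the inhomogeneity
\begin{equation}\label{eq:G}
G:=F-F(0)-b\,(A-A(0))e_{n+1}.
\end{equation}
Indeed, $G$ differs from $F-bAe_{n+1}$ by a constant vector. For the boundary problem this vector is tangential, so in both cases it does not contribute to \eqref{eq:VI}.

With $r_k:=2^{-k}$ we define
\begin{gather*}
L_k:=r_k^{-1/2}\min_{b\in\mathcal B}\|\nabla w-be_{n+1}\|_{L^\infty(U_{2r_k})},\qquad P_K:=\max_{0\le k\le K}L_k,\\
\gamma_k:=r_k^{-1/2}\big(D_F(4r_k)+MD_A(4r_k)\big),\qquad g_K:=\sum_{k=0}^K\gamma_k .
\end{gather*}
Since $\sum_{k\le K}(r_K/r_k)^{1/2}\mathbf 1_{\{t\le4r_k\}}\le C\min\{1,(r_K/t)^{1/2}\}$, we have $r_K^{1/2}g_K\le C\Sigma(r_K)$. Also $L_0\le CN$. It therefore suffices to prove
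\begin{equation}\label{eq:goal}
P_K\le C(L_0+g_K)\quad\text{for all }K .
\end{equation}

Fix $K$. Let $b=F^{n+1}(0)$ for the boundary problem and $b=\fint_{B_{r_K}}\p_yw$ for the interior problem. Put $u:=w-by$ and $u^k:=u_{r_k}$. By the choice of $b$,
\[
\|\nabla u^k\|_{L^\infty(U_2)}\le2L_k\quad\text{for }k\le K,\qquad u^k(0)=0 .
\]
The function $u^k$ is a solution in $U_2$ with the data $A(r_k\cdot)$ and $G^k:=r_k^{-1/2}G(r_k\cdot)$. By (F1), $\|G^k\|_\infty+D_{G^k}(2)\le C\gamma_k$.

\emph{Step 2: Summing the errors.} Let $A_k$ be the mean of $A$ over $U_{2r_k}$, and let $T_k:=T[A_k]$ and $\omega_k:=\omega_A(2r_k)$. Then
\[
|T_k-I|\le C\ep,\qquad|T_k-T_{k+1}|\le C\omega_k,\qquad\sum_k\omega_k\le C\ep .
\]
The function $u^k\circ T_k$ is a solution in $U_1$ with the identity matrix and the inhomogeneity
\[
T_k^{-1}\big[(A_k-A(r_k\cdot))\nabla u^k+G^k\big]\circ T_k .
\]
The $L^1(U_1)$ norm of this field is at most $C(\omega_kL_k+\gamma_k)$. So Proposition \ref{prop:mono} gives
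\[
\Psi(u^{k+1}\circ T_k)\le\Psi(u^k\circ T_k)+C(\omega_kL_k^2+\gamma_kL_k).
\]
Next, for upper triangular $T,T'$ near $I$ we have
\begin{equation}\label{eq:switch}
|\Psi(f\circ T)-\Psi(f\circ T')|\le C|T-T'|\,\|f\|_{W^{1,\infty}(U_2)}^2 .
\end{equation}
For the boundary integral this is clear. For the Dirichlet integral it follows from $\int_{U_1}|\nabla(f\circ T)|^2=(\det T)^{-1}\int_{TU_1}|T^t\nabla f|^2$. We use \eqref{eq:switch} to pass from $T_k$ to $T_{k+1}$, sum over $k<K$, and finally pass from $T_K$ to $I$. This yields
\begin{equation}\label{eq:sum}
\Psi(u^K)\le C(n)\big(L_0^2+\ep P_K^2\big)+Cg_KP_K .
\end{equation}

\emph{Step 3: Absorption.} We apply Lemma \ref{lem:coer} to $u^K/(2L_K+C\gamma_K/\ep_\eta)$. Together with \eqref{eq:sum} this gives
\[
L_{K+3}^2\le8\|\nabla u^K\|^2_{L^\infty(U_{1/4})}\le C(n)(\ep+\eta)P_K^2+C\big(L_0^2+g_KP_K\big)+C_\eta\gamma_K^2 .
\]
We choose $\eta$ and then $\ep$ small, depending only on $n$. By Young's inequality,
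\[
L_{K+3}^2\le\tfrac12P_K^2+C(L_0+g_K)^2\quad\text{for all }K\geq0 .
\]
Since $L_1,L_2\le2L_0$, and $P_K$ and $g_K$ are nondecreasing, we infer $P_K^2\le\frac12P_K^2+C(L_0+g_K)^2$. As $P_K$ is finite, \eqref{eq:goal} follows.
\end{proof}

\subsection{Optimal regularity}
We now pass from the growth estimate to the modulus of continuity by the usual scheme, as in \cite{PSU,KRS16}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
For the boundary problem with $F=0$ we have $b=0$ and $\Sigma(r)=Nr^{1/2}$. So \eqref{eq:growth} follows from Proposition \ref{prop:growth} and Lemma \ref{lem:lip}.

By Lemma \ref{lem:lip} it suffices to prove \eqref{eq:main} for $s<\frac1{160}$. Let $d:=\min\{\dist(x,\Gamma_w),\frac1{40}\}$. The connected set $B_d(x)\cap B_1'$ does not meet $\Gamma_w$, so $w$ is either positive or identically zero on it. Hence, on $U_d(x)$ or on the part of it on the same side of $B_1'$ as $x$, $w$ solves one of the problems in Lemma \ref{lem:lin}. If $d<\frac1{40}$, let $x_0\in\Gamma_w$ be a point nearest to $x$.

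\emph{Case 1: $d=\frac1{40}$.} Then \eqref{eq:main} follows from Lemma \ref{lem:lin} and (F2).

\emph{Case 2: $d\le4s$.} Both points lie in $U_{6s}(x_0)$. Proposition \ref{prop:growth} gives $|\nabla w(x)-\nabla w(\tilde x)|\le C\Sigma(s)$.

\emph{Case 3: $4s<d<\frac1{40}$.} Take $b$ from Proposition \ref{prop:growth} with $r=2d$. As in \eqref{eq:G}, $u:=w-by$ solves the same linear problem as $w$, with $F$ replaced by $G:=F-F(x_0)-b(A-A(x_0))e_{n+1}$. We have
\[
d^{-1}\|u\|_{L^\infty(U_d(x))}+\|G\|_{L^\infty(U_d(x))}+D_G(d)\le C\Sigma(d).
\]
Hence Lemma \ref{lem:lin} yields
\[
|\nabla w(x)-\nabla w(\tilde x)|\le C\Sigma(d)\big((s/d)^\beta+\sigma_A^\beta(s)\big)+C\sigma_G^\beta(s).
\]
Here $\Sigma(d)(s/d)^\beta\le\Sigma(s)$, $\Sigma(d)\le CN$ and $\sigma_G^\beta(s)\le C\Sigma(s)$. This proves \eqref{eq:main}.

The right hand side of \eqref{eq:main} tends to zero with $s$. So $\nabla w$ extends continuously to the closed half-balls.
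\end{proof}

\subsection{Sharpness}
The first construction is a variant of the classical examples with radial coefficients, cf.\ \cite{JMV}.

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
By concavity $0\le\omega'(r)\le\omega(r)/r$. Consequently a function $f(|x|)P(x/|x|)$, with $P$ smooth and $|f|+r|f'|\le C\omega$, is $\omega$-continuous. The singular sets below have codimension at least two, so it suffices to check the equations away from them.

\emph{Proof of (i) and (ii).} Let $r=|x|$, $k:=1-\omega(r)$ and $E(r):=\exp\int_r^1\frac\omega t\,dt$. Let $(\mu,H)$ be either $(1,x_1)$ or $(\frac32,h_e)$, and define
\[
A:=\frac1k\,e_r\otimes e_r+\frac{n-1+\mu k}{n-1+\mu}\,(I-e_r\otimes e_r),\qquad w:=E^\mu H .
\]
Then $A$ is uniformly elliptic and $\omega$-continuous. Since $E$ grows more slowly than any power of $1/r$, we have $w\in H^1(B_1^+)$.

The radial part $R=(rE)^\mu$ of $w$ satisfies $rR'=\mu kR$. Hence $r^{2-n}(r^nk^{-1}R')'=\mu(n-1+\mu k)R$. The angular part is an eigenfunction with eigenvalue $\mu(n-1+\mu)$. So $\dv(A\nabla w)=0$. On $B_1'$ the flux $A\nabla w\cdot e_{n+1}$ is a positive multiple of $\p_yH$. Thus $E^{3/2}h_e$ and $2+Ex_1$ are solutions.

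If the Dini integral diverges, then $E(r)\to\infty$ as $r\to0$, which proves (i). If it converges, then $w=2+Ex_1$ satisfies
\[
\p_1w(0)-\p_1w(se_1)\ge E(0)-E(s)\ge\int_0^s\frac\omega t\,dt,
\]
which proves (ii). For $\omega(t)=1/\ln(e^2/t)$, $t\le1$, we have $|\nabla A|\le C/(r\ln(e^2/r))$. This function lies in $L^{n+1,q}$ for all $q>1$.

\emph{Proof of (iii).} Now let $(r,\vartheta)$ be polar coordinates in the $(x_n,y)$ half-plane. For $\mu\in\{1,\frac32\}$ set $m(r):=\int_r^1\omega(t)t^{-\mu}dt$ and
\[
u:=r^\mu m(r)\cos\mu\vartheta,\qquad F:=-\Big(\omega(r)+\frac\mu r\int_0^r\omega\,dt\Big)\cos(\mu\vartheta)\,e_r .
\]
Both $\Delta u$ and $\dv F$ equal $-(\omega'+(\mu+1)\omega/r)\cos\mu\vartheta$. The field $F$ is $\omega$-continuous and tangential on $B_1'$.

For $\mu=1$ the function $w=2+u$ is a solution, and $\p_nw(0)-\p_nw(se_n)\ge\int_0^s\frac\omega t\,dt$. For $\mu=\frac32$ the function $w=u$ is a solution, since $m>0$. It satisfies $\nabla w(0)=0$ and $|\nabla w(-se_n)|=\frac32s^{1/2}\int_s^1\omega\,t^{-3/2}dt$.
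\end{proof}

\section{The Regular Free Boundary and Second Derivatives}\label{sec:fb}

In this section $w$ solves the boundary problem with $F=0$, and $A$ is as in Theorem \ref{thm:fb}. Constants may depend on $n,\lambda,\beta$ and $\omega$. For $x_0\in\Gamma_w$ let $T_{x_0}:=T[A(x_0)]$ and
\[
w^{x_0,r}(x):=r^{-3/2}w(x_0+rT_{x_0}x),\qquad L(x_0,r):=r^{1/2}\|\nabla w^{x_0,r}\|_{L^\infty(B_1^+)} .
\]
We say that $w$ is \emph{$\ep$-flat at $(x_0,r)$} if $\|a^{-1}w^{x_0,r}-h_e\|_{L^2(B_1^+)}\le\ep$ for some $a>0$ and $e\in S^{n-1}$. We also write $h_{e,t}:=h_e(\cdot-te)$.

\subsection{Flatness and its improvement}

\begin{lem}[Dichotomy]\label{lem:dich}
Let $\beta\in(0,1)$ and $\ep>0$. There are $\theta,s_0,r_*\in(0,1)$ such that for $x_0\in\Gamma_w\cap B_{3/4}$ and $r\le r_*$ either $L(x_0,\theta r)\le\theta^\beta L(x_0,r)$, or $w$ is $\ep$-flat at $(x_0,s)$ for some $s\in[s_0r,r]$.
\end{lem}

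\begin{proof}
Fix a small $\theta=\theta(n,\beta)$ and suppose that the claim fails for $s_0=r_*=1/j$. Let $u_j$ be the corresponding rescalings, normalized by $\|\nabla u_j\|_{L^\infty(B_1^+)}=1$. By Lemma \ref{lem:comp} a subsequence converges to a solution $v$ with $v(0)=|\nabla v(0)|=0$.

If $v\equiv0$ or the second case of (C2) holds, then $\sup_{B_{2\theta}^+}|v|\le C\theta^2$. Lemma \ref{lem:lip} then gives $\|\nabla u_j\|_{L^\infty(B_\theta^+)}\le C(n)\theta<\theta^\beta$ for large $j$. Otherwise $v$ is $\frac\ep2$-flat at some fixed scale in $(0,1)$, and $u_j$ is $\ep$-flat at that scale for large $j$. Both cases are contradictory.
\end{proof}

\begin{lem}[Improvement of flatness]\label{lem:imp}
Let $\beta\in(0,1)$. There are $\theta,\mu\in(0,1)$ and $C$, depending only on $n$ and $\beta$, with the following property. Let $0\in\Gamma_w$, $0<\ep\le\mu$, $|t|\le\frac12$ and
\[
\|w-h_{e,t}\|_{L^2(B_1^+)}\le\ep,\qquad\|A-I\|_\infty\le\mu\ep,\qquad D_A(1)\le\mu .
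\]
Then there are $a,e',t'$ with $|a-1|+|e'-e|\le C\ep$, with $|t'|\le\frac12$ and with
\[
\|a^{-1}w_\theta-h_{e',t'}\|_{L^2(B_1^+)}\le\theta^\beta\ep .
\]
\end{lem}

\begin{proof}
Suppose that the claim fails for $w_j,A_j,\ep_j,t_j$ with $\mu=1/j$, where $\theta$ and $C$ are fixed below. After a rotation $e$ does not depend on $j$. By Lemma \ref{lem:comp}(ii) every limit point $t$ of $t_j$ satisfies $\nabla h_{e,t}(0)=0$. So $t_j\to0$ and $w_j\to h_e$ locally uniformly.

Put $H_j:=h_{e,t_j}$ and $\phi_j:=(w_j-H_j)/\ep_j$. For a cut-off $0\le\chi\le1$ we test the inequalities for $w_j$ and $H_j$ with $\mp\chi^2(w_j-H_j)$ and add them. This gives
\[
\int_{B_1^+}\big(A_j\nabla\phi_j+\ep_j^{-1}(A_j-I)\nabla H_j\big)\cdot\nabla(\chi^2\phi_j)\le0 .
\]
Hence $\phi_j$ is bounded in $H^1(B_{3/4}^+)$. A subsequence converges to some $\phi$, weakly in $H^1$ and strongly in $L^2$, with $\|\phi\|_{L^2}\le1$.

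On compact subsets of $B_1'\cap\{x'\cdot e>0\}$ both $w_j$ and $H_j$ are positive for large $j$. On compact subsets of $B_1'\cap\{x'\cdot e<0\}$ both vanish for large $j$, by Lemma \ref{lem:comp}(i). So the even extension of $\phi$ is harmonic off the slit $\{y=0,\ x'\cdot e\le0\}$ and has zero trace on it. Such an $H^1$ function is locally bounded and continuous. By the expansion in slit domains \cite[Theorem 4.5 with $k=1$]{DS15},
\[
|\phi-c_1h_e-(c_0+\xi\cdot x')\p_eh_e|\le C|x|^{5/2}\quad\text{in }B_{1/2}^+,
\]
where $\xi\in\R^n$, $\xi\perp e$ and $|c_0|+|c_1|+|\xi|\le C(n)$.

Set $a_j:=1+\ep_jc_1$, $e_j:=(e+\ep_j\xi)/|e+\ep_j\xi|$ and $\tilde t_j:=t_j-\ep_jc_0$. Since $h_e$ is $C^1$ on the closed half-space, $(a_jh_{e_j,\tilde t_j}-H_j)/\ep_j$ converges uniformly to $c_1h_e+(c_0+\xi\cdot x')\p_eh_e$. After rescaling we get
\[
\limsup_j\ \ep_j^{-1}\|a_j^{-1}(w_j)_\theta-h_{e_j,\tilde t_j/\theta}\|_{L^2(B_1^+)}\le C(n)\theta<\theta^\beta
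\]
if $\theta$ is small. As $\tilde t_j/\theta\to0$, this is a contradiction.
\end{proof}

\subsection{Regularity of the free boundary}

\begin{prop}\label{prop:graph}
Let $\beta\in(0,1)$. There are $\bar\ep,\bar r,c>0$ such that the following holds. If $w$ is $\bar\ep$-flat at $(x_0,r)$ with $x_0\in\Gamma_w\cap B_{3/4}$ and $r\le\bar r$, then in $B_{cr}(x_0)$ the set $\Gamma_w$ is a $C^1$ graph with Lipschitz constant at most $C$. Its normal has the modulus of continuity $C((s/r)^\beta+\sigma^\beta[\omega](s))$.
\end{prop}

\begin{proof}
We replace $w$ by $a^{-1}w^{x_0,r}$ and $\omega$ by $C\omega(Cr\,\cdot)$. If $\bar r$ is small, then $\omega(2)+\int_0^2\frac\omega t\,dt\le\bar\ep$.

\emph{Step 1: Iteration.} Let $p\in\Gamma_w\cap B_{1/8}$ and $\rho_k:=\theta^k/2$, with $\theta,\mu$ from Lemma \ref{lem:imp}. Since $|T_p-I|\le C\bar\ep$, the function $w^{p,\rho_0}$ is $C\bar\ep$-close in $L^2(B_1^+)$ to $h_{e,t_0}$, where $t_0=-2p\cdot e$. Define
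\[
\ep_0:=C\bar\ep/\mu,\qquad\ep_{k+1}:=\theta^\beta\ep_k+C\omega(\theta^{k+1})/\mu .
\]
Then the matrix belonging to $w^{p,\rho_k}$ differs from $I$ by at most $\mu\ep_k$. Moreover,
\[
E_k:=\sum_{j\ge k}\ep_j\le C\big(\bar\ep\,\theta^{\beta k}+\sigma^\beta[\omega](\theta^k)\big)\le C\bar\ep .
\]
For small $\bar\ep$ we can therefore iterate Lemma \ref{lem:imp}. We obtain $a_k,e_k,t_k$ with $a_0=1$, $e_0=e$, $|t_k|\le\frac12$ and $|e_{k+1}-e_k|+|a_{k+1}/a_k-1|\le C\ep_k$, such that $a_k^{-1}w^{p,\rho_k}$ is $\ep_k$-close to $h_{e_k,t_k}$. Hence $a_k\in[\frac12,2]$, the vectors $e_k$ converge to some $e(p)$, and
\begin{equation}\label{eq:rate}
\|a_k^{-1}w^{p,\rho_k}-h_{e(p),t_k}\|_{L^2(B_1^+)}\le CE_k .
\end{equation}
Let $\nu(p)\in S^{n-1}$ be such that $x'\mapsto e(p)\cdot T_p^{-1}(x',0)$ is a positive multiple of $x'\mapsto\nu(p)\cdot x'$. Then $|\nu(p)-e|\le C\bar\ep$.

\emph{Step 2: The graph property.} Let $\tau>0$. Suppose that $E_k$ and the Dini integral of the rescaled matrix are small enough, depending on $\tau$. Then Lemma \ref{lem:comp} and \eqref{eq:rate} imply, as in the proof of Lemma \ref{lem:imp}, that $w^{p,\rho_k}$ is positive on $B'_{1/2}\cap\{x'\cdot e(p)>\tau\}$ and vanishes on $B'_{1/2}\cap\{x'\cdot e(p)<-\tau\}$.

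We use this for all $k$. If $\bar\ep$ is small, we find a function $\tau(s)\le\frac1{10}$ with $\tau(s)\to0$ as $s\to0$ which has the following property. Let $x\in B_1'$ with $s:=|x-p|\in(0,\frac18]$. Then $w(x)>0$ if $(x-p)\cdot\nu(p)>s\,\tau(s)$, and $w=0$ near $x$ in $B_1'$ if $(x-p)\cdot\nu(p)<-s\,\tau(s)$.

Taking $p=0$, we see that every line in direction $e$ which passes close to the origin meets $\Gamma_w$ close to the origin. Any two free boundary points $p,q$ near the origin satisfy $|(q-p)\cdot\nu(p)|\le\tau(|q-p|)|q-p|$. So near the origin $\Gamma_w$ is a Lipschitz graph in direction $e$, and it is differentiable at each point $p$ with normal $\nu(p)$.

\emph{Step 3: The modulus of the normal.} Let $p,q\in\Gamma_w\cap B_{1/16}$ and $s:=|p-q|>0$. Let $k$ be maximal with $\theta^k\ge8s$. Then $B_s^+(p)$ lies in the sets covered by \eqref{eq:rate} for both $p$ and $q$. Fix $0\le\chi\in C_c^\infty(B_1^+)$ with $\int\chi=1$, and put
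\[
\xi:=\int\chi(x)\,(\nabla_{x'}w)(p+sx)\,dx .
\]
Let $\xi_p$ be the same integral with $w$ replaced by the profile from \eqref{eq:rate}, written in the original coordinates. An integration by parts and \eqref{eq:rate} give $|\xi-\xi_p|\le Cs^{1/2}E_k$. The tangential gradient of the profile is a positive multiple of $\nu(p)$, because $\p_eh_e>0$ for $y>0$. So $\xi_p$ is a positive multiple of $\nu(p)$, and $|\xi_p|\ge cs^{1/2}$. The same holds for $q$. Hence $|\nu(p)-\nu(q)|\le CE_k\le C(s^\beta+\sigma^\beta[\omega](s))$. Scaling back proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fb}]
After a rescaling we may assume that $x_0\in B_{3/4}$. Suppose that $w$ is not $\bar\ep$-flat at $(x_0,r)$ for any small $r$. Then Lemma \ref{lem:dich} gives $L(x_0,r)\le C_{\beta'}r^{\beta'}$ for every $\beta'<1$, which contradicts the hypothesis. So Proposition \ref{prop:graph} applies. If $A\in C^{0,\alpha}$, we take $\beta>\alpha$.
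\end{proof}

\subsection{Second derivatives}

\begin{proof}[Proof of Theorem \ref{thm:W2q}]
We may assume that $p<\infty$ and $\|w\|_{L^2(B_1^+)}=1$. By Morrey's inequality we can take $\omega(t)=Ct^{1-(n+1)/p}$. Fix $\beta=\frac78$. Take $\bar\ep,\bar r$ from Proposition \ref{prop:graph}, and then $\theta$ and $r_*\le\bar r$ from Lemma \ref{lem:dich} with $\ep=\bar\ep$.

\emph{Step 1: A stopping scale.} For $x_0\in\Gamma_w\cap B_{3/4}$ let $s(x_0)$ be the largest radius $r\in\{r_*\theta^k\}_{k\ge0}$ with $L(x_0,\theta r)>\theta^{7/8}L(x_0,r)$. If there is none, let $s(x_0):=0$. Then $L(x_0,r)\le Cr^{7/8}$ for $s(x_0)\le r\le r_*$. Applying Proposition \ref{prop:growth} to $w^{x_0,s(x_0)}$ covers the smaller radii, and we get
\begin{equation}\label{eq:stop}
\sup_{B_r^+(x_0)}|\nabla w|\le C\max\{r,s(x_0)\}^{3/8}\,r^{1/2}\qquad\text{for }r\le\tfrac18 .
\end{equation}
If $s=s(x_0)>0$, then by Lemma \ref{lem:dich} and Proposition \ref{prop:graph} the set $\Gamma_w\cap B_{cs}(x_0)$ lies in an $(n-1)$-dimensional Lipschitz graph.

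\emph{Step 2: A weak $L^4$ bound.} For $x\in B_{5/8}^+$ let
\[
d(x):=\min\{\dist(x,\Gamma_w),\tfrac1{32}\},\qquad m(x):=d(x)^{-1}\sup_{U_{d(x)}(x)}|\nabla w| .
\]
We claim that $|\{m>t\}|\le Ct^{-4}$. It suffices to consider large $t$, and then $m(x)>t$ implies $d(x)<\frac1{32}$. Let $x_0$ be a free boundary point nearest to $x$, and $s:=s(x_0)$. By \eqref{eq:stop}, either $d(x)\le Ct^{-8}$, or $s>0$ and
\[
d(x)\le\rho_s:=\min\{s,Cs^{3/4}t^{-2}\}.
\]
The points of the first kind satisfy $y\le Ct^{-8}$, so they have measure at most $Ct^{-8}$. For the second kind fix $s$. The set $\{x_0:s(x_0)=s\}\subset\R^n$ is covered by $Cs^{-n}$ balls of radius $cs$ with centers in it. In each ball it lies in a Lipschitz graph. So its $\rho_s$-neighborhood in $\R^{n+1}$ has measure at most
\[
Cs^{-n}s^{n-1}\rho_s^2\le Cs^{1/2}t^{-4}.
\]
Summing over $s=r_*\theta^k$ proves the claim.

\emph{Step 3: Conclusion.} Cover $B_{1/2}^+$ by sets $V_i:=U_{d_i/8}(x_i)$ of bounded overlap, where $x_i\in B_{1/2}^+$ and $d_i:=d(x_i)$. In $U_{d_i/2}(x_i)$ the function $w$ solves the linear equation with a zero Dirichlet or conormal condition. The norm $\|\nabla A\|_{L^p}$ does not increase under rescaling to unit size, since $p>n+1$. So the standard $W^{2,p}$ estimates for these problems give
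\[
\Big(\fint_{V_i}|\nabla^2w|^p\Big)^{1/p}\le Cd_i^{-1}\sup_{U_{d_i/2}(x_i)}|\nabla w|\le C\inf_{V_i}m .
\]
For $q\le p$ and $q<4$ we conclude that $\int_{B_{1/2}^+}|\nabla^2w|^q\le C\int m^q\le C$. If $p>4$, then Chebyshev's inequality in each $V_i$ and Step 2 yield
\[
|\{x\in B_{1/2}^+:|\nabla^2w|>t\}|\le C\int_{B_{5/8}^+}\min\{1,(m/t)^p\}\,dx\le Ct^{-4}.\qedhere
\]
\end{proof}

\end{document}
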